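\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\w}{\omega}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Diagonalization through eigenprojections]{Diagonalization of shift-preserving operators through eigenprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aguilera, Cabrelli, Carbajal and Paternostro that characterizes the $s$-diagonalizable shift-preserving operators on a finitely generated shift-invariant space. The proof works with the eigenprojections of the range operator, which are polynomials in that operator. It also gives a minimal $s$-diagonalization with nested spectra, and the Spectral Theorem for normal shift-preserving operators.
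\end{abstract}

\maketitle

\section{Introduction}

A closed subspace $V$ of $L^2(\R^d)$ is {\it shift invariant} if the integer translations map it into itself, and a bounded operator $L:V\to V$ is {\it shift preserving} if it commutes with them. By the work of Helson \cite{H} and Bownik \cite{B}, the space $V$ is described by a measurable field of subspaces $J(\w)$ of $\ell^2(\Z^d)$, and $L$ by a field of operators $R(\w)$ on $J(\w)$, its {\it range operator}. If $V$ is finitely generated, the spaces $J(\w)$ have finite dimension, and one can ask what the diagonalization of the operators $R(\w)$ says about $L$.

Aguilera, Cabrelli, Carbajal and Paternostro answered this question in \cite{ACCP}. They let the operators $\Lambda_a=\sum_\gamma a_\gamma T_\gamma$, where $T_\gamma$ is the translation by $\gamma\in\Z^d$ and $\hat a$ is bounded, play the role of scalars. They call $L$ {\it $s$-diagonalizable} if $V$ is a finite direct sum of spaces $\ker(L-\Lambda_a)$. Their main result, \cite[Theorem 6.13]{ACCP}, is stated with all its definitions in Theorem \ref{main} below. In words, it says the following.

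\begin{theorem}\label{intro}
A shift-preserving operator on a finitely generated shift-invariant space is $s$-diagonalizable if and only if, outside a null set, $R(\w)$ is diagonalizable and the angle of the orthogonal complements of its eigenspaces is bounded away from zero. In that case the summands can be chosen with nested spectra, and so that their number is the essential supremum of the number of distinct eigenvalues of $R(\w)$.
\end{theorem}

The proof in \cite{ACCP} goes through the eigenspaces. It turns $R$ into a field of matrices by means of Bownik's decomposition of $V$ into principal spaces. It then takes measurable eigenvalues from Azoff's Borel choice of the Jordan form \cite{A}, and builds measurable bases of the kernels from minors. Finally, the sum of the resulting shift-invariant spaces is shown to be closed, using a theorem of Bauschke, Borwein and Lewis \cite{BBL} and a fiberwise formula for the angle.

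Two later papers revisit the case of normal operators, in which no angle condition appears. Barbieri, Cabrelli, Carbajal, Hern\'andez and Molter \cite{BCCHM} extend it to locally compact abelian groups, and treat fibers of infinite dimension with Castaing's selection theorem. Agora, Antezana and Carbajal \cite{AAC} deduce it from a triangular form, which again rests on Azoff's theorem and on the measurability of kernels. For the general statement we know of no proof other than the original one.

In this note we work with the {\it eigenprojections} of $R(\w)$, and none of the tools just listed is needed. There are three steps.
\begin{enumerate}[\rm(1)]
\item The distinct eigenvalues of $R(\w)$ are listed measurably by separating them with rational discs.
\item A telescoping sum in a single fiber shows that the angle condition amounts to a uniform bound on the eigenprojections.
\item By Lagrange's formula, the eigenprojections are polynomials in $R(\w)$ with measurable coefficients. When they are bounded, they define projections on $V$ that add up to the identity, so the question of closedness never comes up.
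\end{enumerate}
We quote only the open mapping theorem and the two basic theorems that produce $J$ and $R$, which are needed to state Theorem \ref{intro}.

Each step has classical antecedents. The measurability of the spectrum of $R(\w)$ as a set-valued map is known in much greater generality \cite{C,BI}, and it is the starting point for the selection of eigenvalues in \cite{BCCHM}. Taking the first suitable member of a countable family is the usual device in proofs of selection theorems. The telescoping sum is standard in the method of alternating projections; see \cite{BBL,BGM} for related estimates. The idea of testing an operator by the essential boundedness of the spectral projections of its fibers goes back to Dunford's work on spectral operators \cite{D}; see also \cite{C}. Our contribution is to combine these ideas into a direct proof of Theorem \ref{intro}.

Sections \ref{section-SIS} and \ref{section-SP} fix the notation and state the two theorems on fiberization. Step (1) is carried out in Section \ref{section-meas}. Section \ref{section-diag} contains steps (2) and (3), followed by the Spectral Theorem for normal operators.

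\section{Shift-invariant spaces}\label{section-SIS}

We write $\Omega=[0,1)^d$, with Lebesgue measure, and $T_\gamma f=f(\cdot-\gamma)$ for $\gamma\in\Z^d$. The orthogonal projection onto a closed subspace $M$ is $P_M$, and $I$ is the identity of the space at hand. Direct sums $\oplus$ need not be orthogonal.

For a countable set $\Phi\subset L^2(\R^d)$, let $S(\Phi)$ be the smallest shift-invariant space that contains $\Phi$. A shift-invariant space is {\it finitely generated} if it equals $S(\Phi)$ for a finite set $\Phi$. The formula
$$\cT f(\w)=\{\hat f(\w+\gamma)\}_{\gamma\in\Z^d}$$
defines a unitary map from $L^2(\R^d)$ onto $L^2(\Omega,\ell^2(\Z^d))$.

\begin{definition}
A {\it measurable range function} assigns to each $\w\in\Omega$ a closed subspace $J(\w)$ of $\ell^2(\Z^d)$, in such a way that $\w\mapsto\langle P_{J(\w)}u,v\rangle$ is measurable for all $u,v\in\ell^2(\Z^d)$.
\end{definition}

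\begin{theorem}[{\cite{H}, \cite[Proposition 1.5]{B}}]\label{helson}
Every shift-invariant space $V$ has a measurable range function $J$, unique up to a null set, such that
$$V=\{f\in L^2(\R^d):\cT f(\w)\in J(\w)\text{ for a.e. }\w\}.$$
If $V=S(\Phi)$, then $J(\w)=\overline{\rm span}\{\cT\varphi(\w):\varphi\in\Phi\}$ for a.e. $\w$.
\end{theorem}

The {\it spectrum} of $V$ is $\sigma(V)=\{\w:J(\w)\neq\{0\}\}$. Equalities and inclusions between spectra are understood up to null sets.

\section{Shift-preserving operators and $s$-eigenvalues}\label{section-SP}

Let $V$ be a shift-invariant space with range function $J$.

\begin{definition}
A {\it measurable range operator} on $J$ is a family of bounded operators $R(\w):J(\w)\to J(\w)$ such that $\w\mapsto\langle R(\w)P_{J(\w)}u,v\rangle$ is measurable for all $u,v\in\ell^2(\Z^d)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.5]{B}}]\label{bownik}
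The relation
$$\cT(Lf)(\w)=R(\w)\cT f(\w)\qquad(f\in V,\text{ a.e. }\w)$$
is a bijection between the shift-preserving operators $L:V\to V$ and the essentially bounded measurable range operators $R$ on $J$, identified when they agree almost everywhere. Moreover, $\|L\|=\esssup_\w\|R(\w)\|$.
\end{theorem}

Sums, products, adjoints and measurable scalar multiples of measurable range operators are measurable, as one sees from the matrix of $R(\w)P_{J(\w)}$ in the canonical basis of $\ell^2(\Z^d)$. By uniqueness, and because $\cT$ is unitary, the bijection respects sums, products and adjoints.

A sequence $a\in\ell^2(\Z^d)$ has {\it bounded spectrum} if $\hat a(\w)=\sum_\gamma a_\gamma e^{-2\pi i\langle\w,\gamma\rangle}$ lies in $L^\infty(\Omega)$. Every function in $L^\infty(\Omega)$ is of this form. We denote by $\Lambda_a:V\to V$ the shift-preserving operator whose range operator is $\hat a(\w)I$.

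\begin{definition}[\cite{ACCP}]
Let $L:V\to V$ be shift preserving, let $a$ have bounded spectrum, and put $V_a=\ker(L-\Lambda_a)$. If $V_a\ne\{0\}$, then $\Lambda_a$ is an {\it $s$-eigenvalue} of $L$, with {\it $s$-eigenspace} $V_a$.
\end{definition}

The space $V_a$ is closed, shift invariant and invariant under $L$. By Theorems \ref{helson} and \ref{bownik}, for $f\in L^2(\R^d)$,
\begin{equation}\label{Va}
f\in V_a\iff \cT f(\w)\in\ker(R(\w)-\hat a(\w)I)\ \text{ for a.e. }\w.
\end{equation}

\section{Measurability}\label{section-meas}

From now on, $V=S(\Phi)\neq\{0\}$ with $\Phi$ finite, $J$ is its range function, and $L:V\to V$ is a shift-preserving operator with range operator $R$. After replacing $J(\w)$ by $\{0\}$ on a null set, we have $\dim J(\w)\le\#\Phi$ and $\|R(\w)\|\le\|L\|$ for every $\w$. Let $\Sigma(\w)$ be the set of eigenvalues of $R(\w)$, and let $k(\w)=\#\Sigma(\w)$.

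The next lemma corresponds to \cite[Theorem 5.5]{ACCP}, from which we borrow the padding of the list by large constants.

\begin{lemma}\label{eigenvalues}
The function $k$ is measurable. There are bounded measurable functions $\lambda_j:\Omega\to\CC$, $j\in\N$, such that for every $\w$ the numbers $\lambda_j(\w)$ are pairwise distinct and
$$\Sigma(\w)=\{\lambda_j(\w):1\le j\le k(\w)\}.$$
\end{lemma}

\begin{proof}
For a compact set $K\subset\CC$, let $H(K)=\{\w:\Sigma(\w)\cap K\neq\emptyset\}$. Since $K$ and the unit sphere of $J(\w)$ are compact, $\w\notin H(K)$ if and only if there is $n\in\N$ such that
$$\|P_{J(\w)}u\|\le n\,\|(R(\w)-zI)P_{J(\w)}u\|\quad\text{for all }z\in K,\ u\in\ell^2(\Z^d).$$
Both sides are measurable in $\w$ and continuous in $(z,u)$. It suffices to test a countable dense set of pairs $(z,u)$, so $H(K)$ is measurable.

Enumerate all the finite lists $D=(D_1,\dots,D_r)$, $r\geq0$, of pairwise disjoint closed discs with center in $\mathbb Q+i\mathbb Q$ and rational radius. Say that $D$ {\it fits} $\w$ if $\w\in H(D_j)$ for every $j\le r$. The greatest length of a list that fits $\w$ is $k(\w)$, so $k$ is measurable. Assign to $\w$ the first list of length $k(\w)$ that fits it. The sets $\Omega_D$ of points to which $D$ is assigned form a countable measurable partition of $\Omega$.

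For $\w\in\Omega_D$, each of the $r=k(\w)$ disjoint discs $D_j$ meets $\Sigma(\w)$, and so contains exactly one point of it. Call this point $\lambda_j(\w)$, and put $\lambda_j(\w)=\|L\|+j$ for $j>r$. These numbers are distinct, and $|\lambda_j|\le\|L\|+j$. Finally, for $j\le r$ and a closed set $F\subset\CC$,
$$\{\w\in\Omega_D:\lambda_j(\w)\in F\}=\Omega_D\cap H(D_j\cap F).$$
Hence every $\lambda_j$ is measurable on every $\Omega_D$.
\end{proof}

We set $\g=\esssup_\w k(\w)$, which is an integer between $1$ and $\#\Phi$.

\section{$s$-diagonalization}\label{section-diag}

\begin{definition}[\cite{ACCP}]
A tuple $(a_1,\dots,a_m)$ of sequences of bounded spectrum is an {\it $s$-diagonalization} of $L$ if every $\Lambda_{a_j}$ is an $s$-eigenvalue of $L$ and
$$V=V_{a_1}\oplus\dots\oplus V_{a_m}.$$
When such a tuple exists, $L$ is {\it $s$-diagonalizable}.
\end{definition}

\subsection{Angles and oblique projections}

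The cosine of the {\it angle} of a tuple of closed subspaces of a Hilbert space is
$$c_b(M_1,\dots,M_r)=\|P_{M_r}\cdots P_{M_1}P_{M_0^\perp}\|,\qquad M_0=M_1\cap\dots\cap M_r.$$
The only fact about it that we need is the following.

\begin{lemma}\label{angle}
Let $E=E_1\oplus\dots\oplus E_r$ be a nonzero finite-dimensional subspace of a Hilbert space, and let $Q_j:E\to E$ be the projection onto $E_j$ along the other summands. Put $q=\max_j\|Q_j\|$ and $c=c_b(E_1^\perp,\dots,E_r^\perp)$. Then
$$c^2\le1-\frac1{r^3q^2}\qquad\text{and}\qquad q\le\frac1{1-c}.$$
\end{lemma}

\begin{proof}
As $\bigcap_jE_j^\perp=E^\perp$, the number $c$ is the norm of
$$A=(I-P_{E_r})\cdots(I-P_{E_1}):E\to E.$$
Given $x\in E$, put $x_0=x$, $y_j=P_{E_j}x_{j-1}$ and $x_j=x_{j-1}-y_j$. Then $y_j\in E_j$, $x_j\perp E_j$ and $x_r=Ax$. By telescoping and Pythagoras' theorem,
\begin{equation}\label{telescope}
x-x_j=y_1+\dots+y_j,\qquad \|x\|^2-\|Ax\|^2=\sum_{i=1}^r\|y_i\|^2.
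\end{equation}
Suppose that $\|x\|=1$. Since $Q_jx\perp x_j$, \eqref{telescope} and the Cauchy--Schwarz inequality give
$$1=\sum_{j=1}^r\langle Q_jx,x-x_j\rangle\le rq\sum_{i=1}^r\|y_i\|\le r^{3/2}q\,(1-\|Ax\|^2)^{1/2}.$$
This proves the first inequality.

In particular $c<1$, so every $v\in E$ can be written as $v=x-Ax$ with $x\in E$ and $\|x\|\le\|v\|/(1-c)$. By \eqref{telescope}, $v=y_1+\dots+y_r$. Hence $\|Q_jv\|=\|y_j\|\le\|x\|$, which proves the second inequality.
\end{proof}

\subsection{Characterization of $s$-diagonalization and minimality}

Let $\w\in\sigma(V)$ be such that $R(\w)$ is diagonalizable, with eigenspaces $E_1,\dots,E_{k(\w)}$. Its {\it eigenprojections} are the projections of $J(\w)$ onto each $E_j$ along the others. Let $q(\w)$ be the largest of their norms, and let
$$C_b(\w)=c_b\big(E_1^\perp,\dots,E_{k(\w)}^\perp\big).$$
For $\w\notin\sigma(V)$ we put $q(\w)=C_b(\w)=0$.

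The definition of $C_b(\w)$ involves an ordering of the eigenspaces. We allow any ordering at each $\w$, chosen measurably or not. Accordingly, the essential supremum of a function means the infimum of the constants that bound it outside a null set.

The next theorem is \cite[Theorem 6.13 and Proposition 6.15]{ACCP}, with condition (iii) added.

\begin{theorem}\label{main}
Let $V\neq\{0\}$ be a finitely generated shift-invariant space, and let $L:V\to V$ be a shift-preserving operator with range operator $R$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $L$ is $s$-diagonalizable.
\item $R(\w)$ is diagonalizable for a.e. $\w\in\sigma(V)$, and $\esssup_\w C_b(\w)<1$.
\item $R(\w)$ is diagonalizable for a.e. $\w\in\sigma(V)$, and $\esssup_\w q(\w)<\infty$.
\end{enumerate}
When they hold, $L$ has an $s$-diagonalization $(a_1,\dots,a_\g)$ with
$$\sigma(V_{a_j})=\{\w:k(\w)\ge j\},\qquad j=1,\dots,\g,$$
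so that $\sigma(V_{a_{j+1}})\subseteq\sigma(V_{a_j})$ for $j<\g$. No $s$-diagonalization of $L$ has fewer than $\g$ terms.
\end{theorem}

\begin{proof}
(ii) $\Leftrightarrow$ (iii). Apply Lemma \ref{angle} to the eigenspaces of $R(\w)$, and use that $r=k(\w)\le\g$ for a.e. $\w$.

\smallskip
(i) $\Rightarrow$ (iii). Let $(a_1,\dots,a_m)$ be an $s$-diagonalization, and let $\Pi_j$ be the projection of $V$ onto $V_{a_j}$ along the other summands. Since the summands are closed, $\Pi_j$ is bounded by the open mapping theorem. Since they are shift invariant, $\Pi_j$ commutes with every $T_\gamma$. Let $G_j$ be its range operator. The identities $\sum_j\Pi_j=I$ and $L\Pi_j=\Lambda_{a_j}\Pi_j$, together with Theorem \ref{bownik}, give for a.e. $\w$
$$\sum_{j=1}^mG_j(\w)=I,\qquad R(\w)G_j(\w)=\hat a_j(\w)G_j(\w),\qquad\|G_j(\w)\|\le\|\Pi_j\|.$$
Fix such an $\w$. For each $\mu\in\{\hat a_1(\w),\dots,\hat a_m(\w)\}$, the operator
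$$\sum_{j:\ \hat a_j(\w)=\mu}G_j(\w)$$
maps $J(\w)$ into $\ker(R(\w)-\mu I)$, and these operators add up to $I$. Eigenspaces of distinct eigenvalues are linearly independent. Therefore $R(\w)$ is diagonalizable, and its eigenprojections are those of the above operators that are nonzero. It follows that $q(\w)\le\sum_j\|\Pi_j\|$ and $k(\w)\le m$. This proves (iii), and also that $m\ge\g$.

\smallskip
(iii) $\Rightarrow$ (i). Take $\lambda_1,\dots,\lambda_\g$ from Lemma \ref{eigenvalues}, and let $a_j$ be the sequence with $\hat a_j=\lambda_j$. The space $E_j(\w)=\ker(R(\w)-\lambda_j(\w)I)$ is nonzero exactly when $k(\w)\ge j$, and $J(\w)=E_1(\w)\oplus\dots\oplus E_\g(\w)$ for a.e. $\w$. Lagrange's formula
\begin{equation}\label{lagrange}
Q_j(\w)=\prod_{\substack{1\le i\le\g\\ i\ne j}}\frac{R(\w)-\lambda_i(\w)I}{\lambda_j(\w)-\lambda_i(\w)},\qquad j=1,\dots,\g,
\end{equation}
in which an empty product is $I$, defines measurable range operators. The operator $Q_j(\w)$ is the identity on $E_j(\w)$ and vanishes on $E_i(\w)$ for $i\neq j$. Thus, for a.e. $\w$, it is an eigenprojection or zero, and $\|Q_j(\w)\|\le q(\w)$. By Theorem \ref{bownik}, $Q_j$ is the range operator of a shift-preserving operator $\Pi_j:V\to V$. Looking at fibers and using \eqref{Va}, we obtain
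$$\sum_{j=1}^\g\Pi_j=I,\qquad \Pi_jV\subseteq V_{a_j},\qquad \Pi_jf=\delta_{ij}f\quad\text{for }f\in V_{a_i}.$$
The first two relations give $V=V_{a_1}+\dots+V_{a_\g}$, and the third shows that this sum is direct.

Finally, the closed space $V_{a_j}=\Pi_jV$ equals $S(\Pi_j\Phi)$. By Theorem \ref{helson}, its range function is $Q_j(\w)J(\w)=E_j(\w)$. Hence $\sigma(V_{a_j})=\{\w:k(\w)\ge j\}$. This set has positive measure because $j\le\g$, so $V_{a_j}\ne\{0\}$ and $\Lambda_{a_j}$ is an $s$-eigenvalue.
\end{proof}

\begin{remark}
Condition (iii) involves no ordering. The theorem therefore shows that (ii) holds for one choice of orderings of the eigenspaces if and only if it holds for all of them.
\end{remark}

\begin{example}
The denominators in \eqref{lagrange} need not be bounded away from zero. Let $d=1$, let $J(\w)$ be a fixed copy of $\CC^2$ in $\ell^2(\Z)$, and let
$$R(\w)=\begin{bmatrix}0&b(\w)\\0&\w\end{bmatrix},\qquad b\in L^\infty(\Omega).$$
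For $\w\neq0$ the eigenvalues are $\w$ and $0$. The eigenprojections $R(\w)/\w$ and $I-R(\w)/\w$ both have norm $(1+|b(\w)/\w|^2)^{1/2}$. So $L$ is $s$-diagonalizable exactly when $b(\w)/\w$ is essentially bounded.
\end{example}

\subsection{The normal case}

We finish with the Spectral Theorem of \cite[Theorems 1.1 and 6.16]{ACCP}. It uses only Lemma \ref{eigenvalues} and the implication (iii) $\Rightarrow$ (i).

\begin{theorem}\label{spectral}
Let $L$ be a normal shift-preserving operator on a finitely generated shift-invariant space $V\neq\{0\}$. Then $L$ is $s$-diagonalizable. For every $s$-diagonalization $(a_1,\dots,a_m)$ of $L$, the $L$-invariant spaces $V_{a_j}$ are mutually orthogonal, and
$$L=\sum_{j=1}^m\Lambda_{a_j}P_{V_{a_j}}\quad\text{on }V.$$
\end{theorem}

\begin{proof}
From $LL^*=L^*L$ we get that $R(\w)$ is normal for a.e. $\w$. It is then diagonalizable with orthogonal eigenspaces, so $q(\w)\le1$. By Theorem \ref{main}, $L$ is $s$-diagonalizable.

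Now let $(a_1,\dots,a_m)$ be any $s$-diagonalization. Take $f\in V_{a_i}$ and $h\in V_{a_j}$ with $i\ne j$, and let $B=\{\w:\hat a_i(\w)=\hat a_j(\w)\}$. By \eqref{Va}, the function $\cT^{-1}(\chi_B\cT f)$ lies in $V_{a_i}\cap V_{a_j}=\{0\}$, so $\cT f$ vanishes a.e. on $B$. For a.e. $\w\notin B$, \eqref{Va} and the normality of $R(\w)$ give $\cT f(\w)\perp\cT h(\w)$. Integrating over $\Omega$, we get $\langle f,h\rangle=0$.

Consequently $\sum_jP_{V_{a_j}}=I$ on $V$. The formula for $L$ follows, since $L=\Lambda_{a_j}$ on $V_{a_j}$.
\end{proof}

\end{document}
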